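# Multidimensional Pattern Matching on Unordered Alphabets: Linear Time but Not Constant Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $d$, we give a deterministic linear time algorithm that finds all occurrences of a $d$-dimensional pattern in a $d$-dimensional text using only equality tests on letters. We also prove that, unlike string matching, this problem cannot be solved in linear time and constant space if $d\ge5$, and that in high dimensions constant space forces almost quadratic time.

## 1. Introduction

String matching needs remarkably few resources. The Knuth–Morris–Pratt algorithm [16] runs in linear time on an *unordered alphabet*, where letters can only be tested for equality. Galil and Seiferas [10] achieved the same in constant space, and Crochemore and Perrin [6] derived a simpler constant space algorithm for ordered alphabets from critical factorizations. Kosolobov [17] showed that a critical factorization can also be found in linear time without an order on the letters. In contrast, detecting squares requires $\Omega(n\log n)$ equality tests [21]. Two questions underlie this line of work: does pattern matching ever need more than equality tests, and does it ever need more than constant space?

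We study both questions for $d$-dimensional arrays. Let $M$ and $N$ be the numbers of cells in the pattern and in the text. The method of Bird [3] and Baker [2] works in any dimension, but it has an additional factor that depends on the alphabet. For $d=2$, Amir, Benson, and Farach [1] removed this factor from the text search, and Galil and Park [8] removed it from the pattern preprocessing, which computes the so-called witness table. Crochemore et al. [5] gave a linear two-dimensional algorithm with constant space search and logarithmic space preprocessing. For $d=3$, alphabet-independent text search was developed by Karpinski and Rytter [14] (see also Galil, Park, and Park [9]); this search uses a precomputed witness table. These works rest on classifications of periodicity in a particular dimension. To our knowledge, for no $d\ge3$ was the whole problem known to be solvable in linear time, even on general ordered alphabets, and no superlinear lower bound was known for small space.

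Our first result is that equality tests suffice in every dimension. For each fixed $d$, all occurrences can be found deterministically in $O(N)$ time and $O(M)$ space, preprocessing included (Theorem 1). The same algorithm computes all periods and the witness table of an array. It uses no classification of periodicities.

Our second result is that constant space does not suffice, even for binary texts and randomized algorithms. Suppose an algorithm lists all occurrences in time $\tau$ using $S\ge\log N$ bits of memory. Theorems 2 and 3 give the following unconditional bounds, where $k\ge2$ is any integer.

- If $d\ge5$, then $\tau S=\Omega(N^{13/12})$.
- If $d\ge k^2$, then $\tau S^{k-1}=\Omega(N^{2-2/k})$. So, in constant space, the exponent of the naive quadratic algorithm becomes optimal as $d$ grows.
- If $d\ge k^3$ and $\tau=O(N)$, then $S=\Omega(N^{1-2/k})$. So the space exponent of our algorithm also becomes optimal as $d$ grows.
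- If the occurrences are listed in lexicographic order, then $\tau S=\Omega(N^{4/3})$ already for $d\ge3$.

Section 2 fixes the notation and recalls three known tools. Section 3 reduces pattern matching to a small number of comparisons of subarrays. Section 4 reduces these to comparisons of substrings, which yields an $O(N\log^*N)$ algorithm. Section 5 makes the algorithm linear. The lower bounds are proved in Section 6, and Section 7 lists the remaining questions.

## 2. Preliminaries

We write $[i..j)=\{i,i+1,\ldots,j-1\}$ and number positions from $0$. The symbol $\log x$ stands for $\max\{1,\log_2x\}$. The dimension $d$ is fixed, and hidden constants may depend on it. Our algorithms run on a RAM with words of logarithmic size. The only operation on letters is a constant time equality test. We sometimes pad the input with a new letter that is equal only to itself; such a letter is easy to simulate.

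A *box* is a product of integer intervals. An *array* of shape $n_1\times\cdots\times n_d$ assigns a letter to each point, or *cell*, of the box $\prod_i[0..n_i)$. The *pattern* $P$ has sides $m_1,\ldots,m_d$ and $M$ cells. The *text* $T$ has sides $n_i\ge m_i$ and $N$ cells.

A *shift* $v\in\mathbb Z^d$ *covers* a cell $c$ of $T$ if $c-v$ is a cell of $P$; in this case $v$ *puts* the letter $P[c-v]$ on $c$. We consider only shifts that cover at least one cell. There are at most $2^dN$ of them. A *witness* for $v$ is a covered cell $c$ with $T[c]\ne P[c-v]$. To *decide* a shift is to find a witness for it or to establish that it has none. An *occurrence* is a shift that covers $M$ cells and has no witness. If $T=P$, the shifts without witnesses are the *periods* of $P$, and witnesses for all other shifts form a *witness table*.

A *box query* specifies two subarrays of the same shape and asks whether they are equal. For strings we call it a *substring query*. Queries are always answered online, and time bounds include preprocessing.

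**Lemma 1** (see [12, 21]). *Given strings $u$ and $w$ on an unordered alphabet, one can compute in $O(|u|+|w|)$ time, for every suffix of $u$, the length of its longest common prefix with $w$.*

**Lemma 2** (Gawrychowski, Kociumaka, Rytter, and Waleń [11]). *Any $q$ substring queries on a string of length $n$ on an unordered alphabet can be answered in $O(n\log^*n+q\log n)$ time.*

The third tool is a standard difference cover [20]. Such covers were applied to general alphabets in [18, 11]. For a perfect square $t$, put
$$D_t=\{x\in\mathbb Z:\ \sqrt t\text{ divides }x\ \text{ or }\ x\bmod t<\sqrt t\}.$$

**Lemma 3.** *We have $D_t+t=D_t$, and $|D_t\cap[0..n)|\le4n/\sqrt t$ for $n\ge t$. For any integers $x,y$, one can find in constant time $\delta\in[0..t)$ such that $x+\delta,\,y+\delta\in D_t$.*

*Proof.* The set is $t$-periodic and has at most $2\sqrt t$ elements per period. Put $e=(x-y)\bmod\sqrt t$ and $\delta=(e-x)\bmod t$. Then $(x+\delta)\bmod t=e$, and $\sqrt t$ divides $y+\delta$. ∎

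## 3. Reduction to Box Queries

We will decide all shifts. In the *local problem*, the text has arbitrary sides $n_i\le2m_i$, possibly smaller than $m_i$, and we must decide the shifts $v$ with $0\le v_i<\min\{m_i,n_i\}$ for all $i$.

The general problem reduces to $O(N/M)$ local ones. Indeed, reflecting both arrays along the $i$th axis replaces $v_i$ with $n_i-m_i-v_i$, which is positive if $v_i<0$. So, by trying all $2^d$ reflections, we may restrict our attention to nonnegative shifts. For each cell $a$ of $T$ such that $m_i$ divides $a_i$ for all $i$, solve the local problem for the part of $T$ inside $\prod_i[a_i..a_i+2m_i)$. This decides all nonnegative shifts, and the number of such cells $a$ is $\prod_i\lceil n_i/m_i\rceil\le2^dN/M$.

The next lemma uses Vishkin's duels [22] to obtain mutually compatible shifts, as in [1]. We need duels along one axis only.

**Lemma 4.** *The local problem can be solved in $O(M)$ time plus $O(M^{1-1/d}\log M)$ box queries on $P$ and $T$.*

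*Proof.* Permute the axes so that $m=m_1$ is the longest side of $P$; then $m\ge M^{1/d}$. Put $n=n_1$. We write cells as $(i,z)$ and shifts as $(x,u)$, where $z,u\in\mathbb Z^{d-1}$. The string $P[0,z]\cdots P[m-1,z]$ is the *row* $z$.

*Preprocessing.* For $\delta\in[1..m)$, let $\ell(\delta,z)$ be the length of the longest common prefix of the row $z$ and its suffix starting at $\delta$. Lemma 1 gives all these numbers in $O(M)$ time. For every $\delta$ and $z$, we then compute the minimum of $\ell(\delta,z')$ over $0\le z'\le z$ (coordinatewise), together with a row attaining it. This minimum is determined by $\ell(\delta,z)$ and the minima for the at most $d-1$ immediate predecessors of $z$. So this step also takes $O(M)$ time.

There are at most $M/m$ values of $u$. Fix one of them. It suffices to decide the shifts $(x,u)$, which we denote simply by $x$, in $O(m+\log M)$ time with $O(\log M)$ queries.

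*Duels.* Put $Z=\prod_{i\ge2}[0..\min\{m_i,n_i-u_i\})$ and $e(x)=\min\{x+m,n\}$. The shift $x$ covers the cells $(c,u+z)$ with $c\in[x..e(x))$ and $z\in Z$. We call $c$ the *column* of such a cell. Two shifts are *compatible* if they put equal letters on every cell that they both cover.

Let $x<y$. The preprocessing gives in constant time the number $\ell=\min_{z\in Z}\ell(y-x,z)$ and a row $z$ attaining it. The common columns of $x$ and $y$ are $[y..e(x))$, so these shifts are compatible iff $\ell\ge e(x)-y$. If they are not, they put different letters on the cell $(y+\ell,u+z)$. Hence this cell is a witness for at least one of them, and we can *eliminate* one of the two in constant time.

Process the shifts in increasing order, keeping a stack. While the current shift is not eliminated, the stack is nonempty, and its top is incompatible with the current shift, eliminate one of these two, popping the top if it is the one eliminated. If the current shift survives, push it. This takes $O(m)$ time and leaves shifts $x_1<\cdots<x_s$ in which any two neighbours are compatible. A cell covered by $x_i$ and $x_j$ is covered by all shifts between them. Therefore, the remaining shifts are pairwise compatible.

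*Verification.* All the shifts cover the column $c_0=\min\{m,n\}-1$. A witness for $x_i$ in a column $c\le c_0$ is covered by each $x_j$ with $j<i$. By compatibility, it is a witness for all these shifts. One box query tells whether a given shift has a witness in the columns $c\le c_0$. So binary search finds the last such shift $x_i$, if there is one. Repeatedly halving the corresponding box, we find a witness for $x_i$ with $O(\log M)$ more queries, and assign it to $x_1,\ldots,x_i$.

Symmetrically, a witness for $x_i$ in a column $c>c_0$ is a witness for all $x_j$ with $j>i$, and we treat these columns in the same way. The shifts that have received no witness have none. ∎

## 4. $O(N\log^*N)$ Algorithm

By Lemma 4, we can afford any polylogarithmic cost per query. What matters is the part of the running time that does not depend on the number of queries. We show that this part is asymptotically no larger for arrays than for strings. As in [2, 3], we regard pieces of rows as letters, but we never assign names to these letters.

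**Lemma 5.** *Let $f\ge1$ be nondecreasing. Suppose that, on unordered alphabets, any $q$ substring queries on a string of length $n$ can be answered in $O(nf(n)+q\log^4n)$ time. Then any $q$ box queries on a family of $d$-dimensional arrays of a common shape, with $n$ cells in total, can be answered in $O(nf(n)+q\log^{10d}n)$ time.*

*Proof.* We use induction on $d$. For $d=0$, a query is one equality test.

Let $d\ge1$, and let $n_1$ be the first side of the arrays. Concatenate all rows (lines along the first axis) of all the arrays into a string $w$ of length $n$. Choose a perfect square $t=\Theta(\log^{10}n)$. We form the following families of $(d-1)$-dimensional arrays.

- The family $\mathcal F$ consists of all *slices*, which are obtained from the given arrays by fixing the first coordinate. It has $n$ cells.
- For each $j\ge0$ with $2^jt\le n_1$, the family $\mathcal F_j$ has one member for every given array $A$ and every $x\in D_t$ with $0\le x\le n_1-2^jt$. The letter of this member at a cell $z$ is the string $A[x,z]\cdots A[x+2^jt-1,z]$.

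By Lemma 3, each $\mathcal F_j$ has at most $\min\{n,4n/\sqrt t\}$ cells. A letter of $\mathcal F_j$ is represented by its position in $w$, and an equality test on two such letters is a substring query on $w$. Thus the induction hypothesis applies to each of the families.

Consider a query whose two boxes have length $\ell$ along the first axis and start at $x$ and $y$ on this axis. If $\ell<2t$, we split it into $\ell$ queries to $\mathcal F$. Otherwise, take $\delta$ from Lemma 3 and put $c=\lfloor(\ell-\delta)/t\rfloor$. Using the binary expansion of $c$, cut the range of offsets $[\delta..\delta+ct)$ into $O(\log n)$ intervals with lengths of the form $2^jt$. In both boxes, each interval starts at a coordinate from $D_t$, so it corresponds to one query to some $\mathcal F_j$. The remaining offsets give fewer than $2t$ queries to $\mathcal F$.

The queries to $\mathcal F$ take $O(nf(n)+qt\log^{10d-10}n)$ time, which is within the claimed bound. The structures for the $O(\log n)$ families $\mathcal F_j$ together make
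$$O\!\left(\frac{nf(n)\log n}{\sqrt t}+q\log^{10d-9}n\right)=O\!\left(\frac{nf(n)}{\log^4n}+q\log^{10d-9}n\right)$$
steps. Each step involves at most one substring query on $w$. A single structure for $w$ answers all these queries in $O(nf(n)+q\log^{10d-5}n)$ time. ∎

Pad the two arrays of a local problem to the shape $2m_1\times\cdots\times2m_d$. By Lemmas 4 and 5, the local problem is solvable in time
$$O\big(Mf(2^{d+1}M)+M^{1-1/d}\log^{10d+1}M\big)=O\big(Mf(2^{d+1}M)\big).\tag{1}$$
With Lemma 2, this gives an $O(N\log^*N)$ algorithm. To make it linear, we need substring queries with $f=1$.

## 5. Linear Algorithm

The superlinear term in Lemma 2 comes from union–find structures that remember which short substrings are known to be equal. We replace these structures with a test that has some freedom in its answer: “yes” guarantees that two substrings are equal, while “no” guarantees only a mismatch in their vicinity.

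Let $w$ be a string of length $n$, padded on both sides with a new letter. Let $r$ be a power of four such that $\log^4n\le r<4\log^4n$. We may assume $r\le n$, since otherwise $n$ is bounded. For a real $\rho\ge0$, write $x\approx_\rho y$ if $w[x+i]=w[y+i]$ for all integers $i$ with $|i|\le\rho$. This is an equivalence relation, and a position in $[0..n)$ is equivalent only to positions in $[0..n)$. Directly from the definition,
$$p\approx_\rho p'\ \text{ and }\ |x-p|\le c\le\rho\quad\Longrightarrow\quad x\approx_{\rho-c}x+p'-p.\tag{2}$$

Pairs of nearby positions are handled by the technique of Main and Lorentz [21].

**Lemma 6.** *After $O(n)$ preprocessing, for any $x,y\in[0..n)$ with $|x-y|\le r$, one can determine in constant time whether $x\approx_ry$.*

*Proof.* For each multiple $c\in[0..n)$ of $r$ and each $\delta$ with $|\delta|\le r$, compute two numbers:

- $R(c,\delta)$, the largest $l\le2r$ such that $w[c..c+l)=w[c+\delta..c+\delta+l)$;
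- $L(c,\delta)$, the largest $l\le r$ such that $w[c-l..c)=w[c+\delta-l..c+\delta)$.

By Lemma 1, applied to substrings of length $O(r)$ and to their reversals, this takes $O(r)$ time for each $c$. Given $x$ and $y$, choose $c$ with $c\le x<c+r$. Then $x\approx_ry$ iff $L(c,y-x)\ge c-x+r$ and $R(c,y-x)\ge x+r-c+1$. ∎

Denote this test by $\mathrm{close}(x,y)$. For arbitrary pairs we use a structure with levels $k=0,1,2,\ldots$ and parameters
$$b_k=\frac r{2^{k+2}},\qquad\rho_k=r+\frac r{2^k},\qquad F_k=20\cdot2^{2^k}.$$
Note that $\rho_0=2r$ and $\rho_{k+1}=\rho_k-2b_k>r$.

The *blocks* of level $k$ are the real intervals $[ib_k,(i+1)b_k)$ with $i\in\mathbb Z$. They are the vertices of a simple graph $G_k$, which initially has no edges. An edge between blocks $B$ and $B'$ stores positions $p\in B$ and $p'\in B'$ such that $p\approx_{\rho_k}p'$. We write $\Delta(B,B')=p'-p$ and $\Delta(B',B)=p-p'$. A block is *heavy* if its degree is at least $F_k$.

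The idea is that the neighbourhood of a heavy block has many known copies. So all heavy blocks can be moved close to a few chosen ones, and the next level works on a much smaller part of $w$. The rapidly growing thresholds $F_k$ play the same role as in the spanning tree algorithm of Fredman and Tarjan [7].

At the moment when a block $B$ becomes heavy, it receives a permanent *offset* $\sigma(B)$ by the following rule. Initially no block is *claimed*.

- If none of the $F_k$ neighbours of $B$ is claimed, then $B$ becomes a *leader* and claims all of them, and $\sigma(B)=0$.
- Otherwise, take a neighbour $C$ claimed by some leader $Z$, and put $\sigma(B)=\Delta(B,C)+\Delta(C,Z)$.

**Algorithm 1.** The procedure $\mathrm{test}_k(x,y)$, for $x,y\in[0..n)$.

1. Let $B\ni x$ and $B'\ni y$ be blocks of level $k$.
2. If $B=B'$, return $\mathrm{close}(x,y)$.
3. If $B$ and $B'$ are adjacent, return $\mathrm{close}(x+\Delta(B,B'),y)$.
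4. If both blocks are heavy, return $\mathrm{test}_{k+1}(x+\sigma(B),\,y+\sigma(B'))$.
5. Check letter by letter whether $x\approx_{\rho_k}y$. If not, return “no”.
6. Add an edge between $B$ and $B'$ that stores $x$ and $y$. Assign offsets, one at a time, to those of $B,B'$ that have just become heavy. Return “yes”.

**Lemma 7.** *Let $x\in[0..n)$ lie in a heavy block $B$ of level $k$. Then $x\approx_{\rho_{k+1}}x+\sigma(B)$, and $x+\sigma(B)$ is at distance less than $2b_k$ from a leader of level $k$.*

*Proof.* This is clear if $B$ is a leader. Otherwise, let $C$ and $Z$ be as in the rule. Let $(p,p')\in B\times C$ and $(g,g')\in C\times Z$ be the pairs stored on the two edges. Put $x'=x+p'-p$ and $x''=x'+g'-g=x+\sigma(B)$.

Since $|x-p|<b_k$, property (2) gives $x\approx_{\rho_k-b_k}x'$. Further, $|x'-g|\le|x'-p'|+|p'-g|<2b_k$, so $x'\approx_{\rho_k-2b_k}x''$. Hence $x\approx_{\rho_{k+1}}x''$. Finally, $|x''-g'|=|x'-g|<2b_k$. ∎

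**Lemma 8.** *If $\mathrm{test}_0(x,y)$ returns “yes”, then $x\approx_ry$; if it returns “no”, then $x\not\approx_{2r}y$. Any $q$ calls of $\mathrm{test}_0$, of which $q'$ return “no”, take $O(n+q\log^2n+q'r)$ time.*

*Proof.* At any moment, let $a_k$ be the number of blocks of level $k$ that contain an argument of some call of $\mathrm{test}_k$ made so far. Only such blocks have edges. Different leaders claim disjoint sets of $F_k$ blocks, so there are at most $a_k/F_k$ leaders. By Lemma 7, every argument of $\mathrm{test}_{k+1}$ lies in a leader or in one of the two blocks on either side of it. These five blocks form ten blocks of level $k+1$. Thus $a_{k+1}\le10a_k/F_k$, and by induction
$$a_k\le a_0\,2^{1-k-2^k},\qquad a_kF_k\le40a_0\,2^{-k}.\tag{3}$$
Since $a_0\le n$, only levels with $2^k\le\log n+1$ are ever reached. In particular, the recursion has depth $O(\log\log n)$.

We claim that, for $\mathrm{test}_k(x,y)$, “yes” implies $x\approx_ry$ and “no” implies $x\not\approx_{\rho_k}y$. The proof is by downward induction on $k$. The claim is clear for lines 2, 5, and 6.

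In line 3, put $x'=x+\Delta(B,B')$. Then $x\approx_rx'$ by (2), and $|x'-y|<2b_k\le r$. So Lemma 6 applies, and the answer is “yes” exactly when $x\approx_ry$.

In line 4, by Lemma 7, both arguments are replaced with positions equivalent to them under $\approx_{\rho_{k+1}}$, and hence under $\approx_r$. By induction, “yes” implies $x\approx_ry$, and “no” implies $x\not\approx_{\rho_{k+1}}y$, and therefore $x\not\approx_{\rho_k}y$. This proves the claim.

It remains to bound the time. Charge each new edge to an endpoint that was not yet heavy. By (3), all the graphs together have at most $\sum_ka_kF_k\le80a_0=O(n/r)$ edges. Every successful check in line 5 takes $O(r)$ time and creates an edge, so these checks take $O(n)$ time. The unsuccessful checks take $O(q'r)$ time.

We keep the used blocks and the edges in balanced search trees, and each block has an adjacency list. Each list is scanned at most once for the computation of an offset, so all offsets take $O((n/r)\log n)=O(n)$ time. The remaining work is $O(\log n)$ for each level visited by a call. ∎

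Long substrings are handled by the recursive union–find scheme of [11], applied only to positions from $D_r$. A mismatch in the vicinity of a substring is good enough as long as this vicinity lies inside the query.

**Lemma 9.** *Any $q$ substring queries on a string of length $n$ on an unordered alphabet can be answered in $O(n+q\log^4n)$ time.*

*Proof.* For each $j\le\log n$, maintain a union–find structure $U_j$ on $D_r\cap[0..n)$, with $O(\log n)$ time per operation. The procedure $\mathrm{equal}_j(x,y)$ returns “yes” at once if $x$ and $y$ are in the same class of $U_j$. Otherwise the call is *expanded*:

- if $j=0$, it returns $\mathrm{test}_0(x,y)$;
- if $j>0$, it calls $\mathrm{equal}_{j-1}(x,y)$ and $\mathrm{equal}_{j-1}(x+2^{j-1}r,\,y+2^{j-1}r)$, stopping at the first “no”, and returns “yes” iff both calls do.

An expanded call that returns “yes” unites the classes of $x$ and $y$ in $U_j$. By Lemma 8 and induction, “yes” implies $w[x..x+2^jr)=w[y..y+2^jr)$. The answer “no” implies that these two substrings, extended by $2r$ letters on each side, are different.

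Consider a query asking whether $w[x..x+\ell)=w[y..y+\ell)$. If $\ell<6r$, answer it directly. Otherwise, use Lemma 3 to choose $\delta\in[2r..3r)$ with $x+\delta,\,y+\delta\in D_r$, and put $c=\lfloor(\ell-\delta-2r)/r\rfloor$. Compare directly the $O(r)$ pairs of letters at offsets outside $[\delta..\delta+cr)$. Cut this range into $O(\log n)$ intervals with lengths of the form $2^jr$, and apply the corresponding procedures $\mathrm{equal}_j$, stopping at the first “no”. At least $2r$ offsets of the query lie on each side of the range. So “no” proves that the queried substrings differ, and the query is answered correctly.

Each $U_j$ has $O(n/\log^2n)$ elements. Hence $O(n/\log n)$ expanded calls return “yes” in total. In each query, $O(\log n)$ calls return “no”. Thus there are $O(n/\log n+q\log n)$ calls, and apart from $\mathrm{test}_0$ they take $O(n+q\log^2n)$ time.

Every call of $\mathrm{test}_0$ either causes a union in $U_0$ or ends a query. So there are $O(n/\log^2n+q)$ such calls, and at most $q$ of them return “no”. By Lemma 8, they take $O(n+qr)$ time. The direct comparisons add $O(qr)$. ∎

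Lemma 9 allows us to put $f=1$ in (1). Each of the $O(N/M)$ local problems now takes $O(M)$ time and space, and the space can be reused. We have proved the following.

**Theorem 1.** *For every fixed $d$, there is a deterministic algorithm that, given a $d$-dimensional pattern with $M$ cells and a text with $N$ cells on an unordered alphabet, decides all shifts in $O(N)$ time using $O(M)$ words of working space. In particular, all occurrences of the pattern, as well as all periods and a witness table of an array, can be computed in linear time.*

## 6. Time–Space Lower Bounds

In this section the text is binary and read-only, the pattern consists of zeros, and the output is a write-only stream. An algorithm may depend arbitrarily on the shapes of the arrays and may toss coins. On every text, it must print exactly the set of occurrences with probability at least $2/3$.

Let $\tau$ be the maximal number of text reads in a run. Let $S\ge\log N$ be an integer such that the whole state of the algorithm fits in $S$ bits; constant space means $S=O(\log N)$. An equality test can be simulated by at most two reads, so our bounds also apply to unordered alphabets. Each bound is proved for an infinite sequence of shapes. Adding axes of length one carries it over to all higher dimensions.

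In all our instances $M=\Theta(N)$. Deciding the zero shift amounts to computing the OR of $M$ bits, and so $\tau=\Omega(N)$. We assume $\tau\le N^2$, since otherwise there is nothing to prove.

The hard texts are built from pairwise disjoint sets of cells, called *zones*, each of the same size $V$. Independently for each zone, with probability $1/2$ the zone is *empty*, that is, filled with zeros. Otherwise it contains a single $1$ in a uniformly random cell. All cells outside the zones contain zeros.

We also choose a set $X$ of shifts. Each of them places $P$ inside $T$ and covers every zone either entirely or not at all. Thus a shift from $X$ is an occurrence iff all the zones that it covers are empty. Informally, checking a zone costs about $V$ reads, and the algorithm can remember the outcomes for only about $S$ zones.

We make this precise by the method of Borodin and Cook [4]; independent instances of OR are used with this method in [15]. Put $s=40S$ and cut a run after every $sV/4$ reads. This gives at most $4\tau/(sV)+1$ parts, which we call *stages*. A stage is *productive* if the shifts from $X$ that it prints are all occurrences and together cover at least $s$ zones.

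**Lemma 10.** *The probability that a run has a productive stage is at most $1/N$.*

*Proof.* Fix a starting state and the coins of a stage, and run the stage from this state on a random text. It is then a decision tree of depth at most $sV/4$. Condition on reaching a given leaf. This fixes the printed shifts, and the zones remain independent.

Suppose the printed shifts from $X$ cover at least $s$ zones. At most $s/2$ zones have had $V/2$ or more cells read. Any other zone is empty with conditional probability at most
$$\frac{1/2}{1/2+1/4}=\frac23.$$
So the stage is productive with probability at most $(2/3)^{s/2}\le2^{-10S}$.

Give each stage its own sequence of coins. There are at most $2^S$ starting states and at most $N^2+1\le2^{2S+1}$ stage numbers. The union bound gives probability at most $2^{1-7S}\le1/N$. ∎

We now construct instances in which a few zones determine only a small part of $X$. Let $k\ge2$ and $j\in\{1,k-1\}$. Split the axes into $k$ groups, where the $i$th group has $g_i$ axes. Along these axes the pattern has side $2h_i$ and the text has side $4h_i$. We require that $h_i^{g_i}=H$ for one number $H$ and all $i$, so that $N=\Theta(H^k)$. Write cells and shifts as $k$-tuples whose $i$th component is in $\mathbb Z^{g_i}$.

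Let $A_i$ consist of those points of $[0..h_i)^{g_i}$ whose sum of coordinates takes a fixed most frequent value. Then $|A_i|\ge H/(g_ih_i)$, and no two points of $A_i$ are comparable coordinatewise. Put
$$X=A_1\times\cdots\times A_k.$$
For each set $J$ of $j$ groups and each choice of points $a_i\in A_i$, $i\in J$, define the zone
$$\{y:\ y_i=a_i\text{ for }i\in J,\quad y_i\in[h_i..2h_i)^{g_i}\text{ for }i\notin J\}.$$
These zones are disjoint and have size $V=H^{k-j}$.

In the $i$th group, all coordinates of a zone cell $y$ are less than $2h_i$. So a shift $x\in X$ covers $y$ iff $x\le y$ coordinatewise. For $i\notin J$, the inequality $x_i\le y_i$ always holds, and for $i\in J$ it is equivalent to $x_i=a_i$. Hence $x$ entirely covers one zone for each $J$, that is, $\binom kj=k$ zones in all, and it misses the other zones.

**Lemma 11.** *For the shapes just described, $\tau S^{k/j-1}=\Omega(|X|V)$.*

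*Proof.* Suppose a set $Y\subseteq X$ covers fewer than $s$ zones. Then every projection of $Y$ onto $j$ of its $k$ components has fewer than $s$ elements, and therefore $|Y|\le s^{k/j}$. For $j=1$ this is obvious. For $j=k-1$ it follows from the Loomis–Whitney inequality [19], which states that $|Y|^{k-1}$ is at most the product of the sizes of the $k$ projections that omit one component. (See [13] for a similar use of this inequality.)

Each shift from $X$ is an occurrence with probability $2^{-k}$. So, with probability at least $2^{-k-1}$, at least $2^{-k-1}|X|$ of them are occurrences. For large $N$ we have $\frac23\cdot2^{-k-1}>1/N$. By Lemma 10, on some text with this many occurrences there is a correct run with no productive stage. Each stage of this run prints at most $s^{k/j}$ different shifts from $X$. Hence
$$\left(\frac{4\tau}{sV}+1\right)s^{k/j}\ge2^{-k-1}|X|.$$
If $4\tau\ge sV$, this gives the claim. Otherwise $s>4\tau/V=\Omega(H^j)$, so $S^{k/j-1}=\Omega(H^{k-j})=\Omega(V)$. The claim then follows from $\tau=\Omega(N)$ and $|X|\le N$. ∎

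**Theorem 2.** *Suppose a randomized algorithm lists, in any order, all occurrences of a $d$-dimensional pattern in a binary text with $N$ cells, using time $\tau$ and $S\ge\log N$ bits of memory. Let $k\ge2$ be an integer.*

1. *If $d\ge5$, then $\tau S=\Omega(N^{13/12})$.*
2. *If $d\ge k^2$, then $\tau S^{k-1}=\Omega(N^{2-2/k})$.*
3. *If $d\ge k^3$ and $\tau=O(N)$, then $S=\Omega(N^{1-2/k})$.*

*Proof.* We apply Lemma 11 three times, with an integer parameter $h\to\infty$.

(1) Take two groups with $g_1=2$, $h_1=h^3$ and $g_2=3$, $h_2=h^2$, and let $j=1$. Then $N=\Theta(h^{12})$, $V=h^6$, and $|X|=\Omega(h^3\cdot h^4)$. So $\tau S=\Omega(h^{13})$.

(2) Take $k$ groups with $g_i=k$ and $h_i=h$, and let $j=1$. Both $|X|$ and $V$ are $\Omega(N^{1-1/k})$.

(3) Take $k$ groups with $g_i=k^2$ and $h_i=h$, and let $j=k-1$. Then $|X|=\Omega(N^{1-1/k^2})$ and $V=\Theta(N^{1/k})$. So $\tau S^{1/(k-1)}=\Omega(N^{1+(k-1)/k^2})$. For $\tau=O(N)$, this gives $S=\Omega(N^{(1-1/k)^2})$, and $(1-1/k)^2>1-2/k$. ∎

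The classical string matching algorithms report occurrences from left to right. Under the analogous requirement, three dimensions are enough for a lower bound.

**Theorem 3.** *If $d\ge3$ and the algorithm of Theorem 2 lists the occurrences in lexicographic order, then $\tau S=\Omega(N^{4/3})$.*

*Proof.* Let the pattern and the text be three-dimensional cubes with sides $2h$ and $4h$. If $4s>h$, the bound follows from $\tau=\Omega(N)$. Otherwise, put $b=\lfloor h/(4s)\rfloor$. For $a\in[0..4s)$, write $\bar a=4s-1-a$ and define the zone
$$Z_a=[h..2h)\times[ab..ab+b)\times[\bar ab..\bar ab+b).$$
Its size is $V=hb^2$. Let $X$ consist of the shifts $(x,ab,\bar ab)$ with $x\in[0..h)$ and $a\in[0..4s)$. Such a shift covers $Z_a$ entirely and misses all other zones.

With probability at least $1/2$, at least $2s$ zones are empty. By Lemma 10, on some such text there is a correct run with no productive stage. For each $x$, the occurrences from $X$ with first coordinate $x$ cover all the empty zones, so they are not all printed in one stage. Thus some stage ends between the first and the last of them. By the lexicographic order, these $h$ stage ends are distinct. Hence $\tau\ge h\cdot sV/4=\Omega(h^4/s)$. ∎

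## 7. Conclusion

The two economies of string matching behave differently as the dimension grows. Equality tests suffice for linear time in every fixed dimension. Constant space, which the algorithms of Galil–Seiferas and Crochemore–Perrin attain for strings, is incompatible with linear time in dimensions five and higher, whatever operations on letters are allowed.

We have not settled whether linear time and constant space can be achieved together for $d=3$ or $d=4$ when the occurrences may be listed in any order. Our lower bounds also depend on the explicit listing of occurrences, so they do not apply to deciding whether an occurrence exists. Finally, the constant in Theorem 1 grows rapidly with $d$. It would be interesting to know whether $d^{O(1)}N$ time is possible on unordered alphabets.
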